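# Double-logarithms in supergravity: exact impact parameter profile & absence of repulsion for $\mathcal N\ge4$

Claude

*Autonomous unpublished manuscript*

The double-logarithmic (DL) terms $(\alpha t\ln^2 s)^n$ of the 4-graviton amplitude are transformed to impact parameter ($\rho$) space in closed form, to all orders, for every supergravity (SUGRA) with $\mathcal N>4$. Earlier studies reported that these terms make gravity repulsive at short distances. It is proved here that they do not. The DL phase is that of a shock wave with strictly positive transverse energy density, and the ratio of the deflection angle to its Born value rises monotonically from 0 to 1. The critical line is found exactly, with $\rho_c=\sqrt{8\alpha/\pi}\,\ln s$ for $\mathcal N=8$. When the momentum dependence of the logarithms is kept, the result holds with relative error $O(1/\ln s)$, uniformly in $\rho$. Attraction also survives the inclusion of the infrared Regge factor. With that factor the transform exists for all $\mathcal N$, and repulsion is possible only when $\mathcal N<4$. The previously reported negative angles are traced to a two-pole approximation and to momentum transfers outside the Regge region.

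## 1 Introduction

High energy gravitational scattering is most easily interpreted in impact parameter space. Single graviton exchange gives the phase acquired by a particle crossing the shock wave of the other one [1,2]. The deflection angle and the Shapiro time delay follow from this phase [3]. Their signs matter, since they encode the attractive character of gravity and enter causality constraints [4].

One class of quantum corrections to this exchange is known to all orders. Building on work of Lipatov [5], Bartels, Lipatov and Sabio Vera [6] obtained an evolution equation for the DL terms in theories with $\mathcal N$ gravitinos and solved it with parabolic cylinder functions. The solution agrees with the two-loop amplitudes for $\mathcal N=4,5,6,8$ [7] and the three-loop amplitude for $\mathcal N=8$ [8]. It has recently been recast, in momentum space, as a system of twisted periods [9].

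The impact parameter description was initiated by Sabio Vera in Ref. [10], for $\mathcal N=8$. Freezing the argument of the logarithms and keeping two poles of the partial wave, he found a critical line $\rho_c\propto\sqrt\alpha\ln s$, with a repulsive region below it which was attributed to the gravitinos. In Ref. [11] he restored the momentum dependence of the logarithms, cut off the DL part of the Fourier integral at $\sqrt s$, and wrote the phase as a double series for $\mathcal N\ge4$. Numerical evaluation of that series again gave negative angles, now for all $\mathcal N>4$.

In the present work the transform is done exactly and the sign is determined analytically. With $L\simeq\ln s$ the large logarithm, the central result for $\mathcal N>4$ is

$$
\frac{\theta}{\theta_{\rm Born}}=S\Big(\frac{\rho}{\sqrt\alpha L}\Big),\qquad
S(r)=1-\frac{1}{\sqrt{2\pi}\,\Gamma\big(\frac{\mathcal N-4}{2}\big)}\int_{-\infty}^{\infty}\frac{dk}{\big|D_{3-\mathcal N/2}\big(i\sqrt{r^2+k^2}\big)\big|^{2}},
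\tag{1.1}
$$

together with the inequalities $0<S(r)<1$ and $S'(r)>0$ for all $r>0$. The screening of gravity found in [10,11] is therefore real, but it never turns into repulsion. The only physical input is the resummed amplitude of [6], and the phase is defined as in [10,11].

Sec. 2 recalls the resummation. In Sec. 3 the Mellin contour is moved to the imaginary axis and the resulting weight is shown to be monotonic. Sec. 4 derives Eq. (1.1), its positivity and the exact critical line. Sec. 5 adds the Regge factor and treats $\mathcal N\le4$. Sec. 6 bounds the effect of the running logarithms and explains the negative angles of [11]. Sec. 7 relates the moments of the energy density to rooted ribbon graphs, and Conclusions follow.

## 2 The resummed double-logarithmic amplitude

The notation is $\kappa^2=8\pi G=8\pi^2\alpha$, $t=-q^2$ and $\eta=(\mathcal N-6)/2$. With DL accuracy the amplitude is [6]

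$$
\mathcal A_4=\mathcal A_4^{\rm Born}\Big(\frac{s}{q^2}\Big)^{-\alpha q^2\ln(q^2/\lambda^2)}\mathcal M_{\rm DL},\qquad
\mathcal M_{\rm DL}=\int\frac{d\omega}{2\pi i}\Big(\frac{s}{q^2}\Big)^{\omega}\frac{f_\omega}{\omega},
\tag{2.1}
$$

where $\lambda$ is an infrared regulator and the contour lies to the right of all singularities. Refs. [10,11] study the infrared finite factor $\mathcal M_{\rm DL}$. The $\lambda$-dependent Regge factor is likewise set aside here until Sec. 5.

The partial wave obeys

$$
f_\omega=1+\alpha t\Big(\eta\frac{f_\omega^2}{\omega^2}-\frac{d}{d\omega}\frac{f_\omega}{\omega}\Big),\qquad
f_\omega\sim\sum_{n\ge0}\mathcal C_n\Big(\frac{\alpha t}{\omega^2}\Big)^n,
\tag{2.2}
$$

with $\mathcal C_0=1$ and $\mathcal C_1=\eta+1$. In terms of $z=\omega/(\sqrt\alpha\,q)$ and $f_\omega=z\,g(z)$ this is the Riccati equation

$$
g'=\eta g^2+zg-1 .
\tag{2.3}
$$

Its physical solution is [6]

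$$
g(z)=\frac{D_{-\eta-1}(z)}{D_{-\eta}(z)},\qquad
\eta\,g(z)=-\frac{d}{dz}\ln\big(e^{z^2/4}D_{-\eta}(z)\big).
\tag{2.4}
$$

The DL factor is then a function of one variable,

$$
\mathcal M_{\rm DL}=F\Big(\sqrt\alpha\,q\ln\frac{s}{q^2}\Big),\qquad F(x)=\int\frac{dz}{2\pi i}\,e^{zx}g(z).
\tag{2.5}
$$

The following standard properties of the parabolic cylinder function are used below [12]:

$$
D_\nu''=\Big(\frac{z^2}{4}-\nu-\frac12\Big)D_\nu,\qquad D_{\nu+1}=zD_\nu-\nu D_{\nu-1},\qquad D_\nu(0)=\frac{2^{\nu/2}\sqrt\pi}{\Gamma\big(\frac{1-\nu}{2}\big)},
\tag{2.6}
$$

$$
D_{-a}(z)=\frac{e^{-z^2/4}}{\Gamma(a)}\int_0^\infty dk\,k^{a-1}e^{-k^2/2-zk},\qquad a>0 .
\tag{2.7}
$$

At large $|z|$ with ${\rm Re}\,z\ge0$, the function $z^{-\nu}e^{z^2/4}D_\nu(z)$ has an asymptotic expansion in $z^{-2}$ with leading term 1. Hence $g=z^{-1}-\mathcal C_1z^{-3}+O(z^{-5})$ in that half-plane.

## 3 The right half of the complex angular momentum plane

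The Fourier transform probes $F(x)$ at $x=O(1)$, where no finite set of poles dominates. It is therefore better to keep the contour to the right of all the poles, and for this they must first be located.

Any zero $z_0$ of $D_\nu$, with $\nu$ real and ${\rm Re}\,z_0\ge0$, is real. The argument is the usual one for second order equations. Set $\phi(k)=D_\nu(z_0+k)$, multiply the differential equation in (2.6) by $\bar\phi$ and integrate over $k>0$. The boundary terms vanish, and the imaginary part of the result is

$$
{\rm Im}\,z_0\int_0^\infty dk\,({\rm Re}\,z_0+k)\,|\phi(k)|^2=0 .
\tag{3.1}
$$

From here to the end of Sec. 4, $\mathcal N$ is any real number larger than 4, so that $\eta>-1$. Then $D_{-\eta}=zD_{-\eta-1}+(\eta+1)D_{-\eta-2}$ is positive for $z\ge0$, by Eq. (2.7). Thus $g$ is analytic for ${\rm Re}\,z\ge0$ and the contour in Eq. (2.5) can be placed on the imaginary axis.

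Write $g(iy)=A(y)-iB(y)$, with $A$ even and $B$ odd. For $x>0$ the integral of $e^{-zx}g(z)$ along this axis vanishes, as seen by closing the contour to the right. Adding it to Eq. (2.5) gives

$$
F(x)=\int_{-\infty}^{\infty}dy\,w(y)\cos xy,\qquad w=\frac A\pi .
\tag{3.2}
$$

The real and imaginary parts of Eq. (2.3) are

$$
A'=-(y-2\eta B)A,\qquad B'=1-yB-\eta(A^2-B^2).
\tag{3.3}
$$

Eq. (2.4) gives $\frac{d}{dy}\ln|D_{-\eta}(iy)|^2=y-2\eta B$, so $A\,|D_{-\eta}(iy)|^2$ is constant. Its value is $D_{-\eta-1}(0)D_{-\eta}(0)=\sqrt{\pi/2}/\Gamma(\eta+1)$, and therefore

$$
w(y)=\frac{1}{\sqrt{2\pi}\,\Gamma(\eta+1)\,|D_{-\eta}(iy)|^2}\;\underset{y\to\infty}{\simeq}\;\frac{y^{2\eta}e^{-y^2/2}}{\sqrt{2\pi}\,\Gamma(\eta+1)} .
\tag{3.4}
$$

This is a probability density whose moment of order $2n$ is $\mathcal C_n$. It is the weight of the associated Hermite polynomials found by Askey and Wimp [13]. An equivalent form of Eq. (3.2) was obtained in [10,11] from the results of Martin and Kearney [14].

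By Eq. (3.3), every derivative of $A$ is $A$ times a polynomial in $y$ and the bounded functions $A,B$. Hence $w$ and $F$ are Schwartz functions: they and all their derivatives decay faster than any power.

Positivity of $w$ alone does not fix the sign of the deflection angle. The property which does is that $w$ decreases with $|y|$. Define

$$
p(y)\equiv-\frac{w'(y)}{y\,w(y)}=1-\frac{2\eta B(y)}{y}.
\tag{3.5}
$$

Then, for all $y>0$,

$$
p>1\ \ (4<\mathcal N<6),\qquad p=1\ \ (\mathcal N=6),\qquad 0<p<1\ \ (\mathcal N>6).
\tag{3.6}
$$

For $\eta\le0$, unimodality of this distribution is known from free probability [15], and a direct proof is short. One has $B(0)=0$, and at any zero of $B$ Eq. (3.3) gives $B'=1-\eta A^2>0$. So $B$ becomes positive to the right of the origin and cannot return to zero. This proves the first two cases.

For $\eta>0$, use Eq. (2.7) for both factors in $|D_{-\eta}(iy)|^2$, with integration variables $k,k'$, and change to $h=k-k'$ and $m=kk'$:

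$$
\Gamma(\eta)^2e^{-y^2/2}|D_{-\eta}(iy)|^2=\int_{-\infty}^\infty dh\int_0^\infty dm\,\frac{m^{\eta-1}e^{-m-h^2/2-iyh}}{\sqrt{h^2+4m}} .
\tag{3.7}
$$

Now insert $(h^2+4m)^{-1/2}=\pi^{-1/2}\int_0^\infty d\beta\,\beta^{-1/2}e^{-\beta(h^2+4m)}$. All integrals converge absolutely, and those over $h$ and $m$ turn the right hand side into

$$
\Gamma(\eta)\int_0^\infty\frac{d\beta}{\sqrt{\beta(\beta+\frac12)}}\,\frac{e^{-y^2/(4\beta+2)}}{(1+4\beta)^{\eta}} .
$$

The substitution $v=2\beta/(2\beta+1)$ leads to

$$
|D_{-\eta}(iy)|^2=\frac1{\Gamma(\eta)}\int_0^1\frac{dv}{\sqrt v}\,\frac{(1-v)^{\eta-1}}{(1+v)^{\eta}}\,e^{vy^2/2}.
\tag{3.8}
$$

This is a form of Malyshev's integral for $D_\nu(z)D_\nu(-z)$ [16], at imaginary argument. It exhibits $p(y)$ as the average of $v\in(0,1)$ with a positive weight, which proves the last case of Eq. (3.6). The derivative of this average with respect to $y^2/2$ is a variance. Hence, for $\eta>0$, $\ln w$ is also a concave function of $y^2$.

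## 4 Exact impact parameter profile

The phase and the deflection angle are defined by [10,11]

$$
\chi=\alpha s\int_{q>\lambda}\frac{d^2\vec q}{q^2}\,e^{-i\vec q\cdot\vec\rho}\,\mathcal M_{\rm DL},\qquad \theta=-\frac2{\sqrt s}\frac{\partial\chi}{\partial\rho}.
\tag{4.1}
$$

For $\lambda\to0$, and absorbing a factor $e^\gamma/2$ in $\lambda$, the Born values are $\chi_{\rm Born}=-\frac{\kappa^2s}{4\pi}\ln(\lambda\rho)$ and $\theta_{\rm Born}=\frac{\kappa^2\sqrt s}{2\pi\rho}$. The angle needs no infrared cut-off:

$$
\frac{\theta}{\theta_{\rm Born}}=\rho\int dq\,J_1(q\rho)\,\mathcal M_{\rm DL}.
\tag{4.2}
$$

In this section $\ln(s/q^2)$ is replaced by a constant $L>0$, as in [10], and no other approximation is made. The replacement is justified in Sec. 6. With

$$
\rho_0=\sqrt\alpha\,L,\qquad r=\rho/\rho_0,\qquad x=q\rho_0,
\tag{4.3}
$$

the ratio (4.2) becomes

$$
S(r)=r\int_0^\infty dx\,J_1(rx)F(x)=\int_{r'<r}d^2\vec r\,'\,\sigma(r'),\qquad
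\sigma(r)\equiv\int\frac{d^2\vec x}{(2\pi)^2}\,e^{-i\vec x\cdot\vec r}F(|\vec x|).
\tag{4.4}
$$

Since $F$ is an even Schwartz function, $\sigma$ is a Schwartz function on the plane, with total integral $F(0)=1$.

Inverting the Fourier transform for $\vec x$ along one axis and comparing with Eq. (3.2) shows that $w$ is the projection of $\sigma$ onto that axis, $w(y)=\int dk'\,\sigma(\sqrt{y^2+k'^2})$. A second projection gives

$$
\int_{-\infty}^\infty dk\,w\big(\sqrt{r^2+k^2}\big)=\int dk\,dk'\,\sigma\big(\sqrt{r^2+k^2+k'^2}\big)=2\pi\int_r^\infty dr'\,r'\sigma(r')=1-S(r).
\tag{4.5}
$$

This is Eq. (1.1). In the maximal theory it reads

$$
S_{\mathcal N=8}(r)=1-\sqrt{\frac{2}{\pi^3}}\int_{-\infty}^\infty dk\,\frac{e^{(r^2+k^2)/2}}{1+{\rm erfi}^2\big(\sqrt{(r^2+k^2)/2}\big)} .
\tag{4.6}
$$

Differentiating Eq. (4.5) and using Eq. (3.6),

$$
2\pi\sigma(r)=\frac{S'(r)}{r}=\int_{-\infty}^\infty dk\;p(y)\,w(y)\Big|_{y=\sqrt{r^2+k^2}}\;>\;0 .
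\tag{4.7}
$$

Therefore $S$ increases strictly from $S(0)=0$ to $S(\infty)=1$, and

$$
0<\theta<\theta_{\rm Born}\qquad\text{for all }\rho>0,\ L>0,\ \mathcal N>4 .
\tag{4.8}
$$

The meaning of $\sigma$ follows from $-\nabla^2_\rho\chi=\frac{\kappa^2s}{2\rho_0^2}\,\sigma(r)$, which has the form of Einstein's equation for a shock wave. The DL terms replace the point source of the Aichelburg–Sexl metric [2] by a beam with the same total energy and transverse density $\sigma$. Eq. (4.7) says that this beam satisfies the null energy condition. Screening arises because a probe is deflected only by the fraction $S(r)$ of the energy lying inside its impact parameter. The time delay across the shock, proportional to $\chi$, decreases strictly with $\rho$.

The profile obeys simple bounds. By Eqs. (4.5) and (4.7), the quantity $-r^{-1}\frac{d}{dr}\ln(1-S)$ is a weighted average of $p$. Eq. (3.6) then orders the theories at every $r>0$:

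$$
S_{\mathcal N=8}(r)\;<\;S_{\mathcal N=6}(r)=1-e^{-r^2/2}\;<\;S_{\mathcal N=5}(r).
\tag{4.9}
$$

At small $r$, Eq. (4.4) gives $S=a\,r^2/2+O(r^4)$ with $a=\int_0^\infty dx\,xF(x)$. Since $g$ is the Laplace transform of $F$, one has $a=-g'(0)$. Eqs. (2.3) and (2.6) then give

$$
a=1-\eta\,g(0)^2=1-\frac\eta2\,\frac{\Gamma^2\big(\frac{\eta+1}{2}\big)}{\Gamma^2\big(\frac\eta2+1\big)},\qquad a_{\mathcal N=8}=1-\frac2\pi .
\tag{4.10}
$$

The angle thus vanishes linearly in $\rho$, from the attractive side.

For $\eta>0$ this local information extends to all $r$. As $\ln w$ is concave and decreasing in $y^2$, the integrand $w(\sqrt{r^2+k^2})$ is log-concave in the pair $(r^2,k)$. Prékopa's theorem [17] states that integrating a log-concave function over some of its variables preserves log-concavity. So $\ln(1-S)$ is concave in $r^2$ and lies below its tangent at the origin. In particular,

$$
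1-e^{-(1-2/\pi)r^2/2}\;\le\;S_{\mathcal N=8}(r)\;<\;1-e^{-r^2/2}.
\tag{4.11}
$$

At large $r$, inserting Eq. (3.4) in Eq. (4.5) gives

$$
1-S(r)\simeq\frac{r^{\mathcal N-6}\,e^{-r^2/2}}{\Gamma\big(\frac{\mathcal N-4}{2}\big)} .
\tag{4.12}
$$

At this accuracy the Born angle is approached faster than any power of $1/\rho$.

The phase follows by integration. The difference $\chi-\chi_{\rm Born}=2\pi\alpha s\int_0^\infty\frac{dx}{x}J_0(rx)(F-1)$ vanishes as $r\to\infty$, so it equals $-2\pi\alpha s\int_r^\infty\frac{dr'}{r'}(1-S(r'))$. Writing Eq. (4.5) as $1-S=2\int_r^\infty dy\,y\,w(y)/\sqrt{y^2-r^2}$ and exchanging the integrations,

$$
\chi=-\frac{\kappa^2s}{4\pi}\Big[\ln(\lambda\rho)+2\int_r^\infty dy\,w(y)\,{\rm arccosh}\frac yr\Big].
\tag{4.13}
$$

As in [10], the critical line $\rho_c$ is defined as the point where the Born phase equals the limiting value of $\chi$ at $\rho\to0$. Eq. (4.13) gives $\ln(\rho_c/\rho_0)=\int dy\,w(y)\ln(2|y|)$. This integral is evaluated with the identity

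$$
\frac12\int_{-\infty}^\infty dy\,w(y)\ln(z^2+y^2)=-\frac1\eta\ln\big(e^{z^2/4}D_{-\eta}(z)\big),\qquad z>0,
\tag{4.14}
$$

which holds because both sides have derivative $g(z)$ and behave as $\ln z+o(1)$ at infinity. Letting $z\to0$,

$$
\rho_c=2\sqrt2\,\bigg[\frac{\Gamma\big(\frac{\mathcal N-4}{4}\big)}{\sqrt\pi}\bigg]^{\frac{2}{\mathcal N-6}}\sqrt\alpha\,L .
\tag{4.15}
$$

With the $\mathcal N=6$ case understood as a limit, the three physical theories have

| $\mathcal N$ | 5 | 6 | 8 |
|---|---|---|---|
| $\rho_c/(\sqrt\alpha L)$ | $2\sqrt2\,\pi/\Gamma^2(\tfrac14)\simeq0.68$ | $\sqrt2\,e^{-\gamma/2}\simeq1.06$ | $\sqrt{8/\pi}\simeq1.60$ |

It is now possible to see why Ref. [10] reached a different conclusion. In its Fourier integral $F(x)$ was replaced by ${\rm Re}\,e^{z_1x}$, where $z_1\simeq-1.916+2.816\,i$ is a rightmost zero of $D_{-1}$. This gives $a={\rm Re}\,z_1^{-2}\simeq-0.03$, and hence repulsion. The residues of $g$ are in fact $-1$, as noted in [11], so this pair of poles contributes $-2\,{\rm Re}\,z_1^{-2}\simeq0.06$. Even then it supplies only about a sixth of the exact value $a\simeq0.36$.

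The same replacement leads to $\rho_c=2|z_1|\sqrt\alpha L\simeq6.8\sqrt\alpha L$, more than four times the exact result. It also introduces odd powers of $x$, absent in $F$, which generate the corrections in odd powers of $\rho_c/\rho$ found in [10].

## 5 The Regge factor and theories with $\mathcal N\le4$

The Regge factor in Eq. (2.1) is itself of DL order when $\ln(q^2/\lambda^2)$ is comparable to $L$. With both logarithms frozen at $q=1/\rho_0$ it equals $e^{-\tau x^2}$, and the profile becomes

$$
S_\tau(r)=r\int_0^\infty dx\,J_1(rx)\,e^{-\tau x^2}F(x),\qquad \tau=\frac1L\ln\frac1{\lambda^2\rho_0^2}.
\tag{5.1}
$$

The regulator lies below the momenta of interest, so $\tau>0$. The outcome is a sharp dichotomy. For $\mathcal N\ge4$, $S_\tau$ is positive and increasing for every $\tau>0$. For $\mathcal N=0,1,2,3$ it takes negative values whenever $\tau$ is small enough.

For $\mathcal N>4$, the new density $\sigma_\tau$ is the convolution of $\sigma>0$ with $e^{-r^2/4\tau}/(4\pi\tau)$, and is positive. For $\mathcal N=4$ one has $F=1$, and $\sigma_\tau$ is this Gaussian itself. This proves the first statement.

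For $\mathcal N<4$, the function $D_{-\eta}$ has a largest positive zero $z_*$. For $\mathcal N=1,2,3$ this is because $D_{-\eta}(0)<0$ by Eq. (2.6), while $D_{-\eta}>0$ at large $z$. For $\mathcal N=0$ one has $z_*=\sqrt3$. By Eq. (3.1) there are no complex poles in the right half-plane. Moving the contour just past $z_*$, where the residue is $1/|\eta|$, reproduces the growth found in [6]:

$$
F(x)=|\eta|^{-1}e^{z_*x}+O\big(e^{(z_*-\delta)x}\big)\qquad\text{for some }0<\delta<z_* .
\tag{5.2}
$$

The integral (5.1) therefore diverges at $\tau=0$ and converges for $\tau>0$.

As $\tau\to0$, the first term of Eq. (5.2) makes $e^{-\tau x^2}F(x)$ a Gaussian centred at $x=z_*/2\tau$, of relative width $O(\sqrt\tau)$. The integral of the second term is exponentially smaller. Hence, at fixed $b>0$,

$$
S_\tau(r)=\frac{r}{|\eta|}\sqrt{\frac\pi\tau}\;e^{z_*^2/4\tau}\,\big[J_1(b)+o(1)\big],\qquad r=\frac{2\tau b}{z_*}.
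\tag{5.3}
$$

This is negative for $b$ between the first two positive zeros of $J_1$, which proves the second statement. Within the DL sector, repulsion is a feature of the theories with fewer than four gravitinos.

## 6 Momentum dependence of the logarithms

The frozen logarithms are now replaced by the exact ones. Since the resummation applies for $q^2\ll s$, the Fourier integral is stopped at a momentum $Q$, which may be chosen anywhere in a wide range:

$$
R_Q=\rho\int_0^Qdq\,J_1(q\rho)\Big(\frac{s}{q^2}\Big)^{-\zeta\alpha q^2\ln(q^2/\lambda^2)}\mathcal M_{\rm DL},\qquad \frac1{\sqrt\alpha}\le Q\le\frac{\sqrt s}{e}.
\tag{6.1}
$$

Here $\zeta=1$ includes the Regge factor and $\zeta=0$ omits it. For large $\alpha s$, let $L$ be the larger root of

$$
L=\ln(s\rho_0^2)=\ln(\alpha sL^2),\qquad L=\ln\alpha s+2\ln\ln\alpha s+o(1).
\tag{6.2}
$$

The parameter $\tau$ is given by Eq. (5.1) if $\zeta=1$, and is zero if $\zeta=0$. It is kept in a compact subset of $[0,\infty)$ for $\mathcal N>4$, and of $(0,\infty)$ for $\mathcal N=0,\dots,4$. Then

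$$
|R_Q-S_\tau(r)|\le\frac CL\min(1,r^2)\qquad\text{for all }\rho>0 .
\tag{6.3}
$$

Here and below, $C$ and $c$ denote positive constants independent of $\rho$, $s$ and $Q$.

To prove this, set $\epsilon=2/L$ and $X=Q\rho_0$. In the variables (4.3),

$$
R_Q=r\int_0^Xdx\,J_1(rx)H_\epsilon(x),\qquad H_\epsilon(x)=e^{-x\xi(\tau+\zeta\epsilon\ln x)}F(\xi),\qquad \xi=x(1-\epsilon\ln x).
\tag{6.4}
$$

The function $H_0=e^{-\tau x^2}F$ is the one in Eq. (5.1). The conditions on $Q$ become $X\ge L$ and $\epsilon(1+\ln X)\le1$. The second of them remains true if $\epsilon$ is lowered at fixed $X$ and $\tau$, so the following estimates hold uniformly for $H_{\epsilon'}$ with $0\le\epsilon'\le\epsilon$.

For $x\le1$, both $\xi$ and the exponent are bounded, and $\partial_{\epsilon'}\partial_xH_{\epsilon'}$ is bounded by a constant times a power of $1+|\ln x|$.

For $1\le x\le X$, the identity

$$
(1-\epsilon'\ln x)(1+\ln x)=1+\big[1-\epsilon'(1+\ln x)\big]\ln x\ \ge\ 1
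$$

gives $x/(1+\ln x)\le\xi\le x$. The functions $H_{\epsilon'}$ and $\partial_{\epsilon'}\partial_xH_{\epsilon'}$ are sums of polynomials in $x$ and $\ln x$, multiplied by the exponential in Eq. (6.4) and by $F^{(j)}(\xi)$ with $j\le2$. These terms decay faster than any power of $x$:

- If $\mathcal N>4$, the exponential is at most 1 and $F$ is a Schwartz function.
- If $\mathcal N\le4$, subtracting $z^{-1}-\mathcal C_1z^{-3}$ from $g$ in Eq. (2.5) allows two differentiations under the integral and gives $|F^{(j)}(\xi)|\le Ce^{c\xi}$. The product with the exponential is then at most $Ce^{-\xi(\tau x-c)}$, with $\tau>0$.

Integrating over $\epsilon'$ from 0 to $\epsilon$, and using $X\ge L$, these estimates imply

$$
\int_0^Xdx\,(1+x^2)\,|H_\epsilon'-H_0'|+(1+X^2)|H_\epsilon(X)|+\int_X^\infty dx\,(1+x^2)|H_0'|\le\frac CL ,
\tag{6.5}
$$

where primes on $H$ denote $x$ derivatives.

Now let $K(x)=1-J_0(rx)$. It satisfies $K'=rJ_1(rx)$ and $0\le K\le2(1+x^2)\min(1,r^2)$. Integration by parts gives

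$$
R_Q-S_\tau=K(X)H_\epsilon(X)-\int_0^Xdx\,K\,(H_\epsilon'-H_0')+\int_X^\infty dx\,K\,H_0' ,
\tag{6.6}
$$

and Eq. (6.3) follows from Eq. (6.5).

For $\mathcal N\ge4$ the density $\sigma_\tau$ is positive and jointly continuous in $(\tau,r)$, so $S_\tau(r)\ge c\min(1,r^2)$. The error in Eq. (6.3) is then a relative one:

$$
R_Q=S_\tau\Big(\frac{\rho}{\sqrt\alpha L}\Big)\Big[1+O\Big(\frac1L\Big)\Big]\qquad\text{uniformly for }0<\rho<\infty .
\tag{6.7}
$$

Above some energy, the angle is therefore positive at all impact parameters simultaneously, for every $Q$ in the range (6.1). Terms of relative order $1/L$ are beyond the accuracy of the DL resummation. The power-like tails produced by $\ln q^2$ belong to this remainder. For $\mathcal N<4$, Eq. (6.3) shows that the negative values found in Sec. 5 persist at fixed small $\tau$.

It remains to account for the results of Ref. [11], where $\mathcal N>4$ and $\zeta=0$. There the Born term is integrated over all $q$, and $\mathcal M_{\rm DL}-1$ over $q<\sqrt s$. The corresponding ratio of angles is

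$$
\widetilde R=1+\rho\int_0^{\sqrt s}dq\,J_1(q\rho)(\mathcal M_{\rm DL}-1)=J_0(\rho\sqrt s)+\rho\int_0^{\sqrt s}dq\,J_1(q\rho)\,\mathcal M_{\rm DL}.
\tag{6.8}
$$

On this interval $q\ln(s/q^2)\ge2q(1-q/\sqrt s)\ge\min(q,\sqrt s-q)$. The decay of $F$ then gives $\int_0^{\sqrt s}dq\,|\mathcal M_{\rm DL}|\le C/\sqrt\alpha$. At fixed $b=\rho\sqrt s$ it follows that

$$
\widetilde R=J_0(b)+O\big(b/\sqrt{\alpha s}\big).
\tag{6.9}
$$

This prescription does produce bands of negative angle. At fixed $b$ and high energy they are the oscillations of $J_0$ caused by the cut-off, and they are the same for every $\mathcal N>4$.

Their extent can also be bounded. Taking $Q=\sqrt s/e$ and integrating by parts, with $\mathcal M_{\rm DL}=1$ at $q=\sqrt s$,

$$
\widetilde R-R_Q=J_0(Q\rho)\,\mathcal M_{\rm DL}\big|_{q=Q}+\int_Q^{\sqrt s}dq\,J_0(q\rho)\,\frac{d\mathcal M_{\rm DL}}{dq}.
\tag{6.10}
$$

The argument of $F$ is monotonic on $[Q,\sqrt s]$, $F'$ is integrable and $|J_0(b)|\le b^{-1/2}$. Hence $|\widetilde R-R_Q|\le C(\rho\sqrt s)^{-1/2}$.

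Two consequences follow. At fixed $r$, the double series of [11] tends to $S(r)$ as $s\to\infty$. Moreover, since $R_Q\ge c\min(1,r^2)$ at large $s$, $\widetilde R$ can be negative only if

$$
\rho<C\sqrt\alpha\;L^{4/5}(\alpha s)^{-1/10}.
\tag{6.11}
$$

This region shrinks below the Planck length as the energy grows. The negative values come entirely from $-t>s/e^2$, where the Regge limit does not apply.

## 7 Radial moments and rooted ribbon graphs

Ref. [10] identified the $\mathcal N=8$ coefficients $\mathcal C_n=1,2,10,74,\dots$ with the numbers of 1-rooted orientable maps with $n$ edges. The generating function of Arquès and Béraud [18], with $\eta$ marking vertices and $h$ marking edges, satisfies

$$
M=\eta+h\big(M^2+M+2h\,\partial_hM\big).
\tag{7.1}
$$

For $M=\eta f_\omega$ and $h=\alpha t/\omega^2$ this is Eq. (2.2). So, for any $\mathcal N$, $\mathcal C_n$ counts rooted maps with weight $\eta^{V-1}$, where $V$ is the number of vertices. The corresponding interpretation of the moments of the weight (3.4) is due to Drake [19].

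The density $\sigma$ gives this counting a spatial meaning. Since $w$ is the projection of $\sigma$, and the angular average of $\cos^{2n}\varphi$ is $(2n)!/(4^nn!^2)$, for $\mathcal N>4$ one finds

$$
\int d^2\vec r\;r^{2n}\sigma(r)=\frac{4^n\,n!^2}{(2n)!}\sum_{\substack{\text{rooted maps}\\ n\ \text{edges}}}\Big(\frac{\mathcal N-6}{2}\Big)^{V-1}.
\tag{7.2}
$$

The $n$-loop DL coefficient thus measures the radial moment of order $2n$ of the energy in the shock wave. In particular,

$$
\langle\rho^2\rangle=(\mathcal N-4)\,\alpha L^2 .
\tag{7.3}
$$

The one-loop term alone shows that $\mathcal N\ge4$ is necessary for $\mathcal M_{\rm DL}$ to be the form factor of a non-negative energy distribution. Eq. (4.7), together with the point source at $\mathcal N=4$, shows that it is also sufficient, to all loop orders.

## 8 Conclusions

The DL sector of the 4-graviton amplitude has been solved in impact parameter space for all $\mathcal N>4$. The deflection angle, the phase and the critical line are given by Eqs. (1.1), (4.13) and (4.15). They include every pole of the partial wave, and Eq. (6.7) controls the effect of the running logarithms uniformly in $\rho$.

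These results change the physical picture of [10,11]. For $\mathcal N>4$ the DL corrections spread the source over a disc of radius $\sim\sqrt\alpha\ln s$ with positive energy density. Gravity is weakened inside this disc but stays attractive. With the Regge factor included, $\mathcal N=4$ is the exact threshold below which the angle can change sign.

The statements proved here concern the phase (4.1), built from the DL amplitude of [6], and $\theta$ is to be understood as the gradient of that phase. For $\alpha s\gg1$ the critical line lies inside the gravitational radius $\sim G\sqrt s$, where multiple exchanges outside the DL sector are large. No claim is made about the complete amplitude in that region. Whether the positivity of $\sigma$ extends to a quantity which includes those exchanges is left open.

## References

[1] G. 't Hooft, Phys. Lett. B 198 (1987) 61.

[2] P. C. Aichelburg and R. U. Sexl, Gen. Rel. Grav. 2 (1971) 303.

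[3] P. Di Vecchia, C. Heissenberg, R. Russo and G. Veneziano, *The gravitational eikonal: from particle, string and brane collisions to black-hole encounters*, arXiv:2306.16488.

[4] X. O. Camanho, J. D. Edelstein, J. Maldacena and A. Zhiboedov, JHEP 02 (2016) 020, arXiv:1407.5597.

[5] L. N. Lipatov, Phys. Lett. B 116 (1982) 411.

[6] J. Bartels, L. N. Lipatov and A. Sabio Vera, *Double-logarithms in Einstein-Hilbert gravity and supergravity*, JHEP 07 (2014) 056, arXiv:1208.3423.

[7] C. Boucher-Veronneau and L. J. Dixon, JHEP 12 (2011) 046.

[8] J. M. Henn and B. Mistlberger, JHEP 05 (2019) 023, arXiv:1902.07221.

[9] A. Sabio Vera, *The double-logarithmic four-graviton Regge sector as a rank-two twisted period system*, arXiv:2604.05139.

[10] A. Sabio Vera, *Double-logarithms in $\mathcal N=8$ supergravity: impact parameter description & mapping to 1-rooted ribbon graphs*, arXiv:1904.13372.

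[11] A. Sabio Vera, *Double logarithms in $\mathcal N\ge4$ supergravity: weak gravity and Shapiro's time delay*, arXiv:1912.00744. See also the review arXiv:2001.11885.

[12] NIST Digital Library of Mathematical Functions, Chapter 12.

[13] R. Askey and J. Wimp, *Associated Laguerre and Hermite polynomials*, Proc. Roy. Soc. Edinburgh A 96 (1984) 15.

[14] R. J. Martin and M. J. Kearney, *An exactly solvable self-convolutive recurrence*, Aequationes Math. 80 (2010) 291.

[15] T. Hasebe, N. Sakuma and S. Thorbjørnsen, Int. Math. Res. Not. 2019 (2019) 1758; T. Hasebe and S. Thorbjørnsen, J. Theor. Probab. 29 (2016) 922.

[16] C. Malyshev, arXiv:math/0106142.

[17] A. Prékopa, Acta Sci. Math. (Szeged) 34 (1973) 335.

[18] D. Arquès and J.-F. Béraud, Discrete Math. 215 (2000) 1.

[19] D. Drake, *The combinatorics of associated Hermite polynomials*, arXiv:0709.0987.
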